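# A Counting Proof of the Tradeoff among Block Length, Code Rate, and Error Probability of Polar-like Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Duursma showed that polar-like codes of length $N$ attain error probability $\exp(-N^{\beta'})$ and gap to capacity $N^{-1/\mu'}$ simultaneously, for all $(\beta',1/\mu')$ in an explicit region. Their proof makes two passes through a channel tree of depth $n$, each in order $\sqrt n$ rounds.

We replace both passes by one linear recurrence. Score each channel by a negative power of $-\log Z$, capped at $1$. At depth $m$, add up only the $\lceil I(W)\ell^m\rceil$ lowest scores. The recurrence bounds this sum, and Markov's inequality then gives the whole region (Theorem 5). No martingale or stopping time is needed, and one of the original hypotheses can be dropped. Running the same count twice gives the two-kernel theorem (Theorem 6).

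## I. Introduction

A block code is judged by its length $N$, its rate $R$, and its error probability $P$. Over a channel $W$ of symmetric capacity $I(W)$, polar codes [Ari09] can make both $P$ and $I(W)-R$ small, but the two goals compete. The problem is to find the pairs $(\beta',1/\mu')$ for which long codes satisfy

$$R>I(W)-N^{-1/\mu'}\qquad\text{and}\qquad P<\exp(-N^{\beta'}).\tag{1}$$

### A. The Three Regimes

- The *error exponent regime* fixes $R$ and asks for the best $\beta'$. The answer is determined by the partial distances of the kernel [AT09, KSU10, MT14].
- The *scaling exponent regime* fixes $P$ and asks for the best $1/\mu'$ [HAU14, MHU16, FHMV17].
- The *moderate deviations regime* asks for both at once [GX13, MHU16, WD18a, BGS18].

The main theorem of Wang and Duursma [WD18b, Theorem 5] turns data from the first two regimes into a region for the third. We give a short proof of that theorem and of its two-kernel version [WD18b, Theorem 6]. The only outside tool in these two proofs is the separation of convex sets in the plane.

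### B. The Idea

Polarization raises a small $Z$-parameter roughly to a power, so it multiplies $L=-\log Z$ roughly by a constant. The score $L^{-\lambda}$ therefore shrinks on average, by a fixed factor per step, as long as the channel is good.

Summing this score over all channels is useless, because a fraction $1-I(W)$ of them never improves. So we sum it over the best fraction $I(W)$ only. The scaling exponent says that few of these channels are bad. Hence the sum still shrinks, up to a small additive error.

## II. Preliminary

The definitions are those of [WD18b], restricted to the trees we need. Logarithms are natural unless a base is shown, and capacity is normalized so that $0\le I(W)\le1$.

### A. Transformations, Trees, and Codes

A *transformation* of length $\ell\ge2$ on a set $\mathcal D$ of channels is a map $T\colon\mathcal D\to\mathcal D^\ell$. The components $w^{(1)},\dots,w^{(\ell)}$ of $T(w)$ are the children of $w$. Starting from $W\in\mathcal D$ and applying $T$ down to depth $n$ gives the perfect tree $\mathcal T(W,T,n)$.

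Each channel has a parameter $Z(w)\in[0,1]$, such as the Bhattacharyya parameter. Put
$$L(w)=-\log Z(w)\in[0,\infty].$$
Write $Z_m$ and $L_m$ for the values at a uniformly random vertex of depth $m$.

The *alphabet extension* $T_\subset^k$ packs $k$ copies of a $q$-ary channel $w$ into one $q^k$-ary channel $w^k$. As in [WD18b, Section VII-C], it satisfies $Z(w^k)\le kZ(w)$; any other constant factor would serve equally well. We do not count this step toward depth.

A *code* is a tree of depth $n$ with a set $\mathcal A$ of leaves. Its length is $N=\ell^n$, or $N=k\ell^n$ if every root-to-leaf path contains one $T_\subset^k$. Its rate and error probability are defined by
$$R=\frac{|\mathcal A|}{\ell^n},\qquad P=\frac N{\ell^n}\sum_{w\in\mathcal A}Z(w).$$
In particular,

$$\text{if }L>N^{\beta'}+\log N\text{ on }\mathcal A,\quad\text{then }P<\exp(-N^{\beta'}).\tag{2}$$

So the task is to count leaves with large $L$.

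### B. The $\partial$-Dice and the Score

We say $T$ is *bounded* if there is a constant $|T|\ge1$ with $Z(w^{(j)})\le|T|Z(w)$ for all $w$ and $j$. Equivalently,

$$L(w^{(j)})\ge L(w)-\log|T|.\tag{3}$$

The *$\partial$-dice* of $T$ is the random variable $Y=y_J$, where $J$ is uniform on $\{1,\dots,\ell\}$ and
$$y_j=\liminf_{w\in\mathcal D,\ 0<Z(w)\to0}\ \log\frac{L(w^{(j)})}{L(w)}.$$
For a matrix kernel, the $y_j$ play the role of the logarithms of the partial distances. If $T$ is bounded, then $Y\ge0$ by (3).

**Lemma 1.** *Let $T$ be bounded, let $\lambda>0$, and suppose $\mathbb Ee^{-\lambda Y}<\ell^{-\rho}$. Then there is $c>0$ such that the score*
$$\phi(w)=\min\bigl\{1,\ (c/L(w))^\lambda\bigr\}$$
*satisfies*
$$\frac1\ell\sum_{j=1}^\ell\phi(w^{(j)})\le\ell^{-\rho}\phi(w)\qquad\text{whenever }L(w)>c.$$

*Proof.* By the definition of $y_j$,
$$\limsup_{Z(w)\to0}\ \frac1\ell\sum_j\Bigl(\frac{L(w)}{L(w^{(j)})}\Bigr)^{\lambda}\le\mathbb Ee^{-\lambda Y}<\ell^{-\rho}.$$
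So for some $c>0$, the average is below $\ell^{-\rho}$ whenever $c<L(w)<\infty$. Multiply it by $\phi(w)=(c/L(w))^\lambda$. If $L(w)=\infty$, then $w$ and its children all have score $0$ by (3). ∎

### C. The $\mu^*$-Exponent

The *$\mu^*$-exponent* of $T$ is
$$\mu^*=\sup_{W\in\mathcal D}\ \limsup_{m\to\infty}\ \frac{m\log\ell}{-\log\max\bigl(I(W)-\mathbb P\{L_m>m^{2/3}\},\ \ell^{-m/2}\bigr)}\ \ge2.$$
Given $W$, $c>0$, and $0<\rho<1/\mu^*$, there is $C\ge1$ such that

$$\mathbb P\{L_m>c\}\ge I(W)-C\ell^{-\rho m}\qquad\text{for all }m\ge0.\tag{4}$$

Indeed, for large $m$ we have $m^{2/3}\ge c$, so the definition gives (4) with $C=1$. A larger $C$ covers the finitely many remaining $m$.

We use no other property of $\mu^*$. Below, it may be replaced by any number at least $2$ for which (4) holds.

### D. The Cramér Function

For a finite-valued dice $Y\ge0$, the *Cramér function* is
$$\Lambda^*(y)=\sup_{\lambda>0}\bigl(-\lambda y-\log\mathbb Ee^{-\lambda Y}\bigr).$$
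The region of [WD18b] is defined by

$$\frac{(1-\pi)\log\ell}{\mu'-\pi\mu^*}<\Lambda^*\Bigl(\frac{\beta'\mu'\log\ell}{\mu'-\pi\mu^*}\Bigr)\qquad\text{for all }\pi\in[0,1].\tag{5}$$

Throughout, $\beta'\ge0$ and $\mu'>\mu^*$. The latter is implicit in (5), whose denominators must not vanish.

**Lemma 2.** *Condition (5) holds if and only if there are $\lambda>0$ and $\rho$ with*

$$\frac1{\mu'}+\lambda\beta'<\rho<\frac1{\mu^*}\qquad\text{and}\qquad\mathbb Ee^{-\lambda Y}<\ell^{-\rho}.\tag{6}$$

*Proof.* Let $\psi(\lambda)=-\log_\ell\mathbb Ee^{-\lambda Y}$. This function is nonnegative, and it is concave by Hölder's inequality. Substitute $s=\pi\mu^*/\mu'$ and multiply (5) by $(1-s)/\log\ell$. Then (5) says that for each $s\in[0,\mu^*/\mu']$, some $\lambda>0$ satisfies

$$\frac1{\mu'}+\lambda\beta'<(1-s)\psi(\lambda)+\frac s{\mu^*}.\tag{7}$$

This clearly follows from (6).

Conversely, assume (5). Then (7) has a solution for every $s\in[0,1]$, because any small $\lambda$ works when $s>\mu^*/\mu'$. Consider the convex set of points $(u,v)$ such that, for some $\lambda>0$,
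$$u\le\psi(\lambda)-\frac1{\mu'}-\lambda\beta'\qquad\text{and}\qquad v\le\frac1{\mu^*}-\frac1{\mu'}-\lambda\beta'.$$
If (6) fails, this set misses the open positive quadrant. A separating line then gives $s\in[0,1]$ with $(1-s)u+sv\le0$ on the set. For this $s$, (7) has no solution, a contradiction. ∎

## III. The Quota Template

### A. A Brief History

Arıkan and Telatar [AT09] introduced the usual plan: select the channels that are fairly good at an intermediate depth, and then follow their descendants. Tal [Tal17] simplified the fixed-rate analysis using almost sure convergence, which does not quantify the gap to capacity. Mondelli, Hassani, and Urbanke [MHU16] obtained a tradeoff curve by varying the intermediate depth. Wang and Duursma [WD18a] enlarged the region by selecting at many depths.

The closest work is [WD18b]. It constructs a supermartingale and then makes two passes, each selecting channels every $\sqrt n$ levels. The first pass improves the threshold on $Z_m$ from $\exp(-m^{2/3})$ to $\exp(-e^{m^{1/3}})$, and the second reaches the target. Each pass needs a maximal inequality, a Chernoff bound, and an account of the rejected channels. The later treatments [WD21, Wan21] keep the organization into rounds.

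Several of our ingredients are borrowed.

- Combining a contracting test function with Markov's inequality is the method of [HAU14]; see also [MHU16, PU16]. There the function vanishes at both $Z=0$ and $Z=1$ and is summed over all channels.
- Lemma 1 is a drift condition of Foster–Lyapunov type [MT93]. Its score is the Chernoff transform of $\log L$, which [WD18b] applies to sums of dice.
- Absorbing $|T|$ into the exponents when $Z$ is small appears in [Tal17, WD18b].
- Lemma 2 is a minimax form of the convex hull picture in [WD18b, Claim 11]. The grafting in Section VII is also an idea of that paper.

The step that appears to be new is to sum the score over a quota of the best channels. This step removes the passes and the rounds.

### B. Counting the Best Channels

**Lemma 3.** *Let $I,\rho\in[0,1]$ and $C\ge1$. Give each vertex of a perfect $\ell$-ary tree of depth $n$ a score $\phi\in[0,1]$, and call a vertex good if $\phi<1$. Suppose that at each depth $m<n$:*

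*(a) the children of every good vertex $w$ have mean score at most $\ell^{-\rho}\phi(w)$;*

*(b) the fraction of good vertices is at least $I-C\ell^{-\rho m}$.*

*Then for every $x>0$, the fraction of leaves with $\phi<x$ is at least*
$$I-2\ell C(n+1)\,\ell^{-\rho n}/x.$$

*Proof.* Let $Q_m$ consist of the $\lceil I\ell^m\rceil$ lowest-scoring vertices at depth $m$, with ties broken arbitrarily. Let $S_m$ be their total score.

Good vertices enter $Q_m$ first. So by (b), the number of members of $Q_m$ that are not good is at most
$$C\ell^{(1-\rho)m}+1\le2C\ell^{(1-\rho)m}.$$

The members of $Q_m$ have $\ell\lceil I\ell^m\rceil\ge\lceil I\ell^{m+1}\rceil$ children. Hence $S_{m+1}$ is at most the total score of these children. The children of a good member $w$ contribute at most $\ell^{1-\rho}\phi(w)$, by (a). The children of any other member contribute at most $\ell$. Therefore

$$S_{m+1}\le\ell^{1-\rho}S_m+2\ell C\,\ell^{(1-\rho)m}.\tag{8}$$

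Since $S_0\le1$, induction gives $S_n\le2\ell C(n+1)\ell^{(1-\rho)n}$. Finally, $Q_n$ has at least $I\ell^n$ members, and at most $S_n/x$ of them have $\phi\ge x$. ∎

## IV. Main Results: From Two Exponents to a Region

We state the three results together and prove them in Sections V–VII. The two theorems carry the same numbers as in [WD18b].

**Lemma 4.** *Let $T$ be a bounded transformation of length $\ell$, with exponent $\mu^*$ and dice $Y$, and let $W\in\mathcal D$. Suppose that $\lambda>0$, $0<\rho<1/\mu^*$, and $\mathbb Ee^{-\lambda Y}<\ell^{-\rho}$. Then there are constants $B,c>0$ such that*
$$\mathbb P\{L_n>t\}\ge I(W)-B(n+1)\,t^\lambda\,\ell^{-\rho n}\qquad\text{for all }n\ge0\text{ and }t\ge c.$$

**Theorem 5.** *Let $T$ be a bounded transformation of length $\ell$, with exponent $\mu^*$ and dice $Y$, and let $W\in\mathcal D$. If (5) holds, then for all large $n$ the tree $\mathcal T(W,T,n)$ carries a code with*
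$$N=\ell^n,\qquad R>I(W)-N^{-1/\mu'},\qquad P<\exp(-N^{\beta'}).$$

The original statement also assumes $\mathbb P\{Y=0\}<\ell^{-1/\mu^*}$. We do not need this.

**Theorem 6.** *Let $T_{\rm rat}$ and $T_{\rm err}$ be bounded transformations of length $\ell$, on $q$-ary and $q^k$-ary channels respectively. Let $T_\subset^k$ map the domain of the first into the domain of the second, and let $W$ lie in the domain of the first. Write $\mu^*_{\rm rat}$ for the exponent of $T_{\rm rat}$, and $Y_{\rm rat},Y_{\rm err}$ for the two dice. Suppose that*
$$\mathbb P\{Y_{\rm rat}=0\}<\ell^{-1/\mu^*_{\rm rat}}$$
*and that (5) holds for $\mu^*_{\rm rat}$ and the Cramér function of $Y_{\rm err}$. Then for all large $n$, the transformations $T_{\rm rat},T_\subset^k,T_{\rm err}$ produce a code with*
$$N=k\ell^n,\qquad R>I(W)-N^{-1/\mu'},\qquad P<\exp(-N^{\beta'}).$$

## V. Prove Lemma 4 by the Quota Template

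Score $\mathcal T(W,T,n)$ as in Lemma 1, so that a vertex is good exactly when $L>c$. Then hypothesis (a) of Lemma 3 is Lemma 1, and hypothesis (b) is (4).

Apply Lemma 3 with $I=I(W)$ and $x=(c/t)^\lambda\le1$. Since $\phi<x$ is equivalent to $L>t$, the claim follows with $B=2\ell Cc^{-\lambda}$. ∎

## VI. Prove Theorem 5 by Choosing the Threshold

Take $\lambda$ and $\rho$ from Lemma 2. Put $t=N^{\beta'}+\log N$, and let $\mathcal A$ be the set of leaves with $L>t$. By (2), $P<\exp(-N^{\beta'})$.

For large $n$ we have $t\ge c$, so Lemma 4 and (6) give
$$I(W)-R\le B(n+1)\,t^\lambda N^{-\rho}=N^{\lambda\beta'-\rho+o(1)}<N^{-1/\mu'}.\qquad∎$$

## VII. Prove Theorem 6 by Counting Twice

### A. First fix the exponents

Apply Lemma 2 to $\mu^*_{\rm rat}$ and $Y_{\rm err}$ to obtain $\lambda$ and $\rho$. Apply Lemma 1 to $T_{\rm err}$ to obtain $c$ and $\phi$. Since $Y_{\rm rat}\ge0$,
$$\lim_{\kappa\to\infty}\mathbb Ee^{-\kappa Y_{\rm rat}}=\mathbb P\{Y_{\rm rat}=0\}<\ell^{-\rho}.$$
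So we can fix $\kappa>0$ with $\mathbb Ee^{-\kappa Y_{\rm rat}}<\ell^{-\rho}$.

### B. Second count in the $T_{\rm rat}$ tree

Let $n$ be large. Apply Lemma 4 to $T_{\rm rat}$ with exponents $\kappa,\rho$ and threshold $t=n^2$. In $\mathcal T(W,T_{\rm rat},n)$ this gives

$$\mathbb P\{L_m>n^2\}\ge I(W)-C_n\ell^{-\rho m}\qquad\text{for all }m\le n,\tag{9}$$

where $C_n=B(n+1)n^{2\kappa}\ge1$.

### C. Third graft and count again

On each path from the root, find the first vertex $w$ with $L(w)>n^2$, if there is one. Replace the subtree rooted at $w$ by $\mathcal T(w^k,T_{\rm err},n-\operatorname{depth}(w))$. Call the vertices of these new subtrees *grafted*. Also apply $T_\subset^k$ to each ungrafted leaf. The result is a perfect tree of depth $n$ with one $T_\subset^k$ on every path, so $N=k\ell^n$.

By (3), every grafted vertex satisfies
$$L\ge n^2-\log k-n\log|T_{\rm err}|>c$$
when $n$ is large. Give grafted vertices the score $\phi$ and all other vertices the score $1$. The good vertices are then exactly the grafted ones.

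Hypothesis (a) of Lemma 3 holds by Lemma 1, because the children of a grafted vertex are grafted and come from $T_{\rm err}$. Hypothesis (b) holds with $C=C_n$ by (9), because every position that had $L>n^2$ in the old tree is now grafted.

### D. Fourth read off the code

Put $t=N^{\beta'}+\log N$, and let $\mathcal A$ be the set of grafted leaves with $L>t$. By (2), $P<\exp(-N^{\beta'})$.

For large $n$, these are exactly the leaves with score below $(c/t)^\lambda$. Since $C_n$ is polynomial in $n$, Lemma 3 and (6) give
$$I(W)-R\le2\ell C_n(n+1)(t/c)^\lambda\ell^{-\rho n}=N^{\lambda\beta'-\rho+o(1)}<N^{-1/\mu'}.\qquad∎$$

## VIII. Application: The Triangle over the BEC

Form (6) also shortens the application in [WD18b, Theorem 9], because the single value $\lambda=1/2$ suffices. In this section all channels are erasure channels, $Z$ is the erasure probability, and $w^k$ erases when any of its $k$ components does. We quote two published facts about kernels, which are used only here.

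**Fact 7** ([FHMV17, Sections 1.3 and 2]). *An invertible binary $\ell\times\ell$ kernel sends the BEC with erasure probability $z$ to BECs with erasure probabilities $f_1(z),\dots,f_\ell(z)$. These are integer polynomials with mean $z$. For every large $\ell$, one can choose the kernel and $\alpha\in(0,1]$ so that $g(z)=(z(1-z))^\alpha$ satisfies*
$$\theta:=\sup_{0<z<1}\frac{\sum_jg(f_j(z))}{\ell\,g(z)}=O(\ell^{-1/2}\log\ell).$$

**Fact 8** ([MT14]; see [PU16, Eq. (1)]). *For a prime power $\ell$, the Reed–Solomon kernel sends the $\ell$-ary erasure channel with erasure probability $z$ to erasure channels with erasure probabilities $\mathbb P\{\mathrm{Bin}(\ell,z)\ge j\}$, for $j=1,\dots,\ell$.*

**Theorem 9.** *Let $W$ be a BEC. If $\beta'\ge0$, $\mu'>0$, and $\beta'+2/\mu'<1$, then for some $k$ and $\ell=2^k$ there are codes of length $k\ell^n$ satisfying (1) for all large $n$.*

*Proof.* Choose $\rho$ and $\mu$ with
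$$\frac1{\mu'}+\frac{\beta'}2<\rho<\frac1\mu<\frac12.$$
Take $\ell=2^k$ so large that $\theta<\ell^{-1/\mu}$ and $2\ell^{-1/2}<\ell^{-\rho}$. Let $T_{\rm rat}$ come from Fact 7 and $T_{\rm err}$ from Fact 8. Both are bounded, since each child has erasure probability at most $\ell z$.

For $T_{\rm rat}$ we have $\mathbb Eg(Z_m)\le\theta^m$. Also $1-z\le\delta^{-\alpha}g(z)$ whenever $z\ge\delta>0$. Hence
$$I(W)=\mathbb E[1-Z_m]\le\mathbb P\{Z_m<\delta\}+\delta^{-\alpha}\theta^m,$$
so (4) holds with $\mu$ in place of $\mu^*$.

Next, $y_j=0$ exactly when $f_j'(0)\ne0$, and in that case $f_j'(0)\ge1$. Letting $z\to0$ in the definition of $\theta$ gives
$$\mathbb P\{Y_{\rm rat}=0\}\le\frac1\ell\sum_jf_j'(0)^\alpha\le\theta<\ell^{-1/\mu}.$$

For $T_{\rm err}$ we have $y_j=\log j$, so
$$\mathbb Ee^{-Y_{\rm err}/2}=\frac1\ell\sum_{j=1}^\ell j^{-1/2}<2\ell^{-1/2}<\ell^{-\rho}.$$
Thus (6) holds with $\lambda=1/2$. Lemma 2 and Theorem 6 finish the proof. ∎

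## IX. Further Implications

### A. Large $\lambda$ Gives the Scaling Exponent Regime

Suppose $\mathbb P\{Y=0\}\le\ell^{-1/\mu^*}$. Then each positive $\rho<1/\mu^*$ is admissible in Lemma 4 once $\lambda$ is large. The threshold $t=\exp(n^{1/3})+\log N$ is $N^{o(1)}$, so it gives
$$R\ge I(W)-N^{-1/\mu^*+o(1)},\qquad P<\exp(-\exp(n^{1/3})).$$
This is [WD18b, Lemma 4], the outcome of the first pass of that paper. Here it is only a by-product.

### B. Small $\lambda$ Gives the Error Exponent Regime

As $\lambda\to0$, the ratio $\psi(\lambda)/\lambda$ tends to $\beta^*=\mathbb EY/\log\ell$. Suppose $\mu^*<\infty$ and $0\le\beta'<\beta^*$. Then a small $\lambda$ satisfies $\lambda\beta'<\min\{\psi(\lambda),1/\mu^*\}$. Hence (6) holds for some $1/\mu'>0$.

## X. Conclusion

The tradeoff of Wang and Duursma follows from the recurrence (8). The dice supplies its contraction factor, and the scaling exponent supplies its additive error. The argument proves achievability only, and does not address the question raised in [WD18b] of whether the region (5) is optimal.

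## References

[Ari09] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory* 55, 2009.

[AT09] E. Arıkan and E. Telatar, "On the rate of channel polarization," *Proc. IEEE ISIT*, 2009.

[BGS18] J. Błasiok, V. Guruswami, and M. Sudan, "Polar codes with exponentially small error at finite block length," arXiv:1810.04298.

[FHMV17] A. Fazeli, H. Hassani, M. Mondelli, and A. Vardy, "Binary linear codes with optimal scaling: Polar codes with large kernels," *IEEE Trans. Inf. Theory* 67, 2021; arXiv:1711.01339.

[GX13] V. Guruswami and P. Xia, "Polar codes: Speed of polarization and polynomial gap to capacity," arXiv:1304.4321.

[HAU14] S. H. Hassani, K. Alishahi, and R. Urbanke, "Finite-length scaling for polar codes," *IEEE Trans. Inf. Theory* 60, 2014.

[KSU10] S. B. Korada, E. Şaşoğlu, and R. Urbanke, "Polar codes: Characterization of exponent, bounds, and constructions," *IEEE Trans. Inf. Theory* 56, 2010.

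[MHU16] M. Mondelli, S. H. Hassani, and R. Urbanke, "Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors," *IEEE Trans. Inf. Theory* 62, 2016.

[MT93] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.

[MT14] R. Mori and T. Tanaka, "Source and channel polarization over finite fields and Reed–Solomon matrices," *IEEE Trans. Inf. Theory* 60, 2014.

[PU16] H. D. Pfister and R. Urbanke, "Near-optimal finite-length scaling for polar codes over large alphabets," arXiv:1605.01997.

[Tal17] I. Tal, "A simple proof of fast polarization," arXiv:1704.07179.

[Wan21] H.-P. Wang, *Complexity and Second Moment of the Mathematical Theory of Communication*, Ph.D. dissertation, University of Illinois Urbana-Champaign, 2021; arXiv:2107.06420.

[WD18a] H.-P. Wang and I. Duursma, "Polar code moderate deviation: Recovering the scaling exponent," arXiv:1806.02405.

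[WD18b] H.-P. Wang and I. Duursma, "Polar-like codes and asymptotic tradeoff among block length, code rate, and error probability," arXiv:1812.08112.

[WD21] H.-P. Wang and I. Duursma, "Polar codes' simplicity, random codes' durability," *IEEE Trans. Inf. Theory* 67, 2021; arXiv:1912.08995.
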